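# Exact fundamental diagrams and metastable platoons in a traffic model with variable anticipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow of the cellular automaton of Lárraga, del Río and Schadschneider is determined exactly for arbitrary anticipation, randomization and maximal velocity. The model has one branch of the fundamental diagram for each value of the smallest velocity on the road. We prove that random initial conditions select the lowest branch, at all but finitely many densities and up to times exponential in the system size. This establishes the mixed and congested branches obtained earlier by approximate arguments, and it corrects the onset density and the existence criterion for platoons. The stationary state, whose flow we find on every finite ring, generally lies on a different branch. The congested state is never stationary, and the mixed state with a dense platoon is stationary only above density 1/2. The limits of long times and large systems therefore do not commute.

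## I. Introduction

The capacity of a road depends on how closely vehicles can follow each other. Drivers or control systems that anticipate the motion of the car ahead can keep short headways at high speed. To judge the resulting gain in flow, one has to know which traffic states are reached from a disordered start and how long they last.

Cellular automata (CA) of the Nagel-Schreckenberg (NaSch) type [1,2] are a standard tool for such questions. Exact flows of stochastic models are known for $v_{max}=1$ [3,4] and for the Fukui-Ishibashi model, in which acceleration is instantaneous [5]. For gradual acceleration one mostly relies on simulations and approximations. This applies to slow-to-start models [6], to models with several metastable branches [7], and to models in which randomization precedes braking [8,9]. A recent mean-field theory of phase-separated states is worked out for $v_{max}=1$ [10].

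Lárraga, del Río and Schadschneider [11] combined early randomization with a tunable anticipation. Their simulations show free flow, a mixed state containing a dense platoon of velocity $v$, and a congested state. Neglecting transition regions and interactions in free flow, they derived linear flow-density relations for the last two states and estimated the transition densities. They also reported signs of metastability.

The closest rigorous results known to us concern cars with velocities 0 and 1. Ferrari and Rolla [12], building on Ref. [13], described condensation in a slow-to-start model by coalescing random walks. Shneer and Stolyar [14] showed for a related exclusion process that the typical flow can differ from the stationary one. The random-walk picture of jams goes back to Refs. [15,16]. We use it together with the representation of exclusion processes by optimal paths [17].

In this paper we obtain the flow of the model of Ref. [11] without approximation, both in the stationary state and for random initial conditions. Two new observations make this possible. First, the smallest velocity on the road never decreases. Second, the position of each car can be traced back to the initial state along a path on which the velocity is monotone. The main difficulty is that platoons can dissolve but cannot always be recreated. We show that a dissolving platoon can be replaced by another one further upstream.

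Section II fixes the rules and their elementary consequences. Section III states the two fundamental diagrams, proves them, and derives the stability regions. Section IV contains our conclusions.

## II. Definition of the model

There are $N$ cars on a ring of $L$ cells, with $2\le N<L$ and $\rho=N/L$. We unroll the ring, so that $x_{i+N}=x_i+L$. The headway $d_i=x_{i+1}-x_i-1$ has the average $\bar d=1/\rho-1$. We write $V=v_{max}$ and $p=1-R$, where $0<R<1$ is the randomization probability. The variables $\eta_i(t)=\eta_{i+N}(t)$ are otherwise independent, and equal 1 with probability $p$ and 0 with probability $R$. For an anticipation parameter $0\le\alpha\le1$ let
$$f(v)=\left\lfloor(1-\alpha)v+\tfrac12\right\rfloor,\qquad h(v)=v-f(v).$$
The rules of Ref. [11] then read as follows.

**R1, R2:** Acceleration and randomization give the intended velocity
$$w_i(t)=\min\{v_i(t-1),V-1\}+\eta_i(t).$$

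**R3:** Deceleration gives
$$v_i(t)=\min\{w_i(t),\;d_i(t-1)+f(v_{i+1}(t))\}.\tag{1}$$
As in Ref. [11], this rule is iterated, starting from $v=w$, until the velocities are consistent.

**R4:** The cars move, $x_i(t)=x_i(t-1)+v_i(t)$.

We only use that $f$ and $h$ vanish at 0 and have increments 0 or 1. From (1),
$$d_i(t)\ge h(v_{i+1}(t))\qquad(t\ge1),\tag{2}$$
with equality if $v_i(t)<w_i(t)$.

We call $a_i(t)=\min\{v_i(t),V-1\}$ the *level* of the point $(i,t)$. A level $a$ is of *type A* if $h(a+1)=h(a)+1$, and of *type B* if $h(a+1)=h(a)$. It is *allowed* if the excess headway
$$e_a=\bar d-h(a)$$
is nonnegative. The highest allowed level is denoted by $m^*$. The largest velocity with $h=0$ is $k=\min\{V,\lfloor1/(2\alpha)\rfloor\}$. It is the platoon velocity of Ref. [11].

If $w_i\ge a$ and $d_i\ge h(a)$ for all $i$, the iteration of (1) never falls below $a$. Together with (2), this shows that
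$$\mu(t)=\min_i a_i(t)$$
is nondecreasing for $t\ge1$. By (2) it is at most $m^*$. Once $\mu\ge a$, the substitution
$$v\to v-a,\quad d\to d-h(a),\quad V\to V-a,\quad f(v)\to f(v+a)-f(a)\tag{3}$$
gives a model of the same form, with mean headway $e_a$.

## III. Analytical results

### A. Fundamental diagrams

To each allowed level we assign a branch $J_a=\rho u_a$, where
$$u_a=a+c_ae_a\quad(a\le V-2),\qquad u_{V-1}=V-1+\sigma(e_{V-1}).\tag{4}$$
Here $c_a=p$ for type A and $c_a=p/R$ for type B. According to the type of the level $V-1$,
$$\sigma(e)=\tfrac12\left[1+e-\sqrt{(1+e)^2-4pe}\right]\ \ \text{(A)},\qquad\sigma(e)=\frac{pe}{e+R}\ \ \text{(B)}.\tag{5}$$
These are the known mean velocities of the exclusion process with parallel and with backward sequential update, in its stationary state on the infinite line, which has independent headways of mean $e$ [3,4].

Let $\bar J_T=(LT)^{-1}\sum_{i=1}^N[x_i(T)-x_i(0)]$ be the flow averaged up to time $T$.

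**Result 1 (stationary flow).** For every ring and every initial state, $\mu$ reaches $m^*$ at a time $T_*$ with $\langle T_*\rangle\le2VN^2(pR)^{-N}$. If $m^*\le V-2$, then almost surely
$$\lim_{T\to\infty}\bar J_T=J_{m^*}=m^*\rho+p\left[1-(1+h(m^*))\rho\right],\tag{6}$$
without finite-size corrections. If $m^*=V-1$, the limit is $\rho(V-1+\sigma_N)$, where $\sigma_N$ is the finite-ring version (8) of $\sigma$.

For the second result we use the initial condition of Ref. [11]. The cars are placed uniformly at random, with independent velocities uniform on $\{0,\dots,V\}$.

**Result 2 (random initial conditions).** Fix a rational density at which no $e_a$ vanishes and the minimum of $J_a$ over the allowed levels is attained at a single level $m$. For every $\delta>0$ there are $b>0$ and $T_0$ such that
$$\left\langle\left|\bar J_T-\min_aJ_a\right|\right\rangle\le\delta\qquad\text{for }L\ge T_0,\quad T_0\le T\le e^{bL}.\tag{7}$$
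Moreover, for suitable $b,C>0$, the probability that $\mu(t)=m$ throughout $CL\le t\le e^{bL}$ tends to one as $L\to\infty$.

The assumptions exclude only finitely many densities. Result 1 is proved in Secs. III B and III C, and Result 2 in Secs. III D and III E.

### B. Motion of platoon fronts

We first define *walkers* driven by the noise. A walker at $(i,t)$ moves to $(i-j,t+1)$, where $j$ is the number of consecutive ones at the start of $\eta_i(t+1),\eta_{i-1}(t+1),\dots$. This number is cut off at 1 for type A and at $N$ for type B. Successive jumps are independent, with mean $p$ or $(p/R)(1-p^N)$. Walkers of the same type do not cross, and they merge when they meet.

The distance $D_t$ of two initially adjacent walkers is a martingale in $[0,N]$. While $0<D_t<N$, it changes with probability at least $pR$. It ever reaches an integer $\ell$ or more with probability at most $1/\ell$. The concave function $\ell^2-(\ell-D)_+^2$ starts below $2\ell$, and its mean decreases by at least $pR$ per step while $0<D<\min\{\ell,N\}$. Hence
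$$\Pr(0<D_t<N)\le\frac1\ell+\frac{2\ell}{pRt}.$$
For $\ell=\lceil\sqrt t\,\rceil$ this is $O(t^{-1/2})$. In particular, all walkers on the ring eventually merge.

Now fix a level $m\le V-2$ with $h(m)=0$, and assume $m=0$ if it is of type B. The *label*
$$y_i(t)=x_i(t)-i-mt$$
satisfies $y_{i+1}-y_i=d_i\ge0$. A *front* is a point with $v_i(t)=m$ and $d_i(t)\ge1$.

Consider a front $(i,t)$ with $t\ge2$ and label $y$. Suppose that no car slower than $m$ is within $4V$ cells of $x_i(t)$ at the times $t-1,t,t+1$. With walkers of the type of $m$, the following holds.

**F1:** The point $(i,t)$ is reached by the walker from a front at time $t-1$ with the same label.

**F2:** Let the walker from $(i,t)$ move to $(i',t+1)$. If this point is not a front with label $y$, we say that the front *dies*. In that case $y_{i'}(t-1)<y$.

In both updates, R3 cannot push car $i$ below $m+1$ if its headway is positive. Indeed, its leader either contributes $f\ge m$ or is too far away to matter.

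To prove F1, let $j\ge i$ be the foremost car with label $y$ at time $t-1$. If $j=i$, then $w_i(t)=m$. So $v_i(t-1)=m$ and $\eta_i(t)=0$, as required. If $j>i$, the cars $i+1,\dots,j$ have all left the label $y$ at time $t$.

* For type A, Eq. (2) shows that they had velocity $m$. They therefore have $\eta=1$ and new velocity $m+1$. Since $f(m+1)=m$, only the foremost one can do this, and $j=i+1$.
* For type B, car $i$ is not held back by R3. Thus $v_i(t-1)=0$ and $\eta_i(t)=0$. By the ordering of the labels at time $t-2$, all cars $i,\dots,j$ were at rest at time $t-1$. Hence $\eta=1$ for $i+1,\dots,j$.

In both cases $(j,t-1)$ is a front and its walker moves to $i$.

To prove F2, suppose that $y_{i'}(t-1)\ge y$. Then the cars $i',\dots,i$ have label $y$ at the times $t-1$ and $t$. In the next step the cars $i'+1,\dots,i$ accelerate to $m+1$. Car $i'$ keeps the velocity $m$, either because its $\eta$ vanishes or because $f(m+1)=m$. So $(i',t+1)$ is a front with label $y$.

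### C. Structure of the stationary states

Suppose that $\mu<m^*$. If this level is of type B, a single step in which all $\eta_i=1$ raises $\mu$. This has probability $p^N$.

If it is of type A, we use (3) to make it level 0, with $\bar d\ge1$. Two steps later F1 and F2 apply to all fronts. If a car is at rest, so are all cars ahead of it with the same label, and the foremost of them is a front. By F1 the number of fronts cannot grow, and it drops whenever one dies.

Given a front $(i,t)$, prescribe
$$\eta_{i-r+1}(t+r)=1\quad(1\le r\le N),\qquad\eta_i(t+r)=0\quad(2\le r\le N-1).$$
This has probability at least $(pR)^N$. If the front survived, it would be at $(i-N,t+N)$. Car $i$ would then have advanced by $N\bar d\ge N$ cells in $N-1$ steps, although its velocity is at most 1. So the front dies. There are at most $N$ fronts at each of at most $V-1$ levels, which gives the bound on $\langle T_*\rangle$.

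Next let $\mu=m^*\le V-2$. This level is of type A, and $e=e_{m^*}<1$. We again apply (3). If $e=0$, Eq. (2) forces all cars to rest, and (6) follows. If $e>0$, Eq. (2) allows at most $Ne<N$ moving cars, so a front always exists. Fronts with different labels cannot both survive the merging of their walkers. Eventually the ring therefore carries exactly one front, which never dies.

Let $I(t)$ be its index and $y$ its label. Since $y_i$ is monotone in $i$ and $y_{i+N}=y_i+Ne$,
$$|y_i(t)-y-e\,(i-I(t))|\le Ne.$$
The index $I(t)$ decreases by one with probability $p$ in each step. Every car thus has the reduced mean velocity $pe$, which proves (6). In the original variables the stationary state contains a single platoon of velocity $m^*$ and headway $h(m^*)$, with at least $N(1-e)$ cars.

Finally let $m^*=V-1$. Then (3) gives $V=1$ and $w_i=\eta_i$. This is the exclusion process with $H=Ne_{V-1}$ empty cells, with parallel update for type A and backward sequential update for type B. For $H\ge1$ it is irreducible, and its stationary state is known to factorize [3,4,18]. We recall the argument.

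Of the $n$ cars directly behind an empty cell, $j$ move with probability $\phi_1(j)\phi_2(n-j)/\omega(n)$, where $\omega$ normalizes.

* For type A, $\phi_1=(1,p/R,0,\dots)$ and $\phi_2=1$. So $\omega(0)=1$ and $\omega(n)=1/R$ otherwise.
* For type B, $\phi_1(j)=p^j$ and $\phi_2=(1,R,R,\dots)$. So $\omega=1$.

The weight $\prod\phi_1\phi_2$ is unchanged when each moving group is passed to the next empty cell. Hence $\prod\omega$ is stationary. Counting configurations gives the mean velocity
$$\sigma_N=\frac pN\,\frac{\sum_rr\binom Nr\binom{H-1}{r-1}R^{-r}}{\sum_r\binom Nr\binom{H-1}{r-1}R^{-r}}\ \ \text{(A)},\qquad
\sigma_N=\sum_{r=1}^Np^r\,\frac{\binom{H+N-r-1}{H-1}}{\binom{H+N-1}{H}}\ \ \text{(B)}.\tag{8}$$
For $H=0$ one has $\sigma_N=0$ and $\sigma_N=p^N$, respectively. This completes the proof of Result 1.

### D. Lower bound on the distance travelled

We now adopt the assumptions of Result 2. Put $u=u_m\le V$ and $\kappa=\min_a|e_a|$. Choose $0<\gamma\le1$ with $u_a\ge u+\gamma$ for all allowed $a\ne m$. Let $c=c_m$ if $m\le V-2$, and $c=\sigma'(e_{V-1})$ otherwise.

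The letter $C$ denotes constants that depend only on $\alpha,R,V,\rho$. The number $\epsilon>0$ is sufficiently small in terms of these parameters. We use time scales $s$ that are powers of two, with $s_0\le s\le e^{bL}$. Here $s_0$ and $N$ are large and $b$ is small, depending on $\epsilon$. For each scale let
$$\Omega=\{(i,t):|i|\le Ks,\ s/8\le t\le3s\},\qquad K=3c+3.$$

With $x_0(0)=0$, the lead of a car over uniform motion is
$$\psi_i(t)=x_i(t)-i/\rho-ut.$$
It is periodic in $i$, and $\psi_{i-1}-\psi_i=\bar d-d_{i-1}\le\bar d$. For the moment we assume
$$\psi_j(0)\ge-\epsilon|j|\qquad\text{for all }j.\tag{9}$$

*Traces.* The trace of a point begins with upstream steps $(i,t)\to(i-1,t)$, taken as long as the current level is not allowed. By (2), each crosses a headway of at least $\bar d+\kappa$, and so lowers $\psi$ by at least $\kappa$. The trace then continues to time 1 by the following steps, where $v'=v_{i+1}(t)$ and $a'=a_{i+1}(t-1)$.

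**S1:** If $v_i(t)=w_i(t)$, go to $(i,t-1)$.

**S2:** If $v_i(t)<w_i(t)$ and $h(v')\le h(a')$, go to $(i+1,t)$.

**S3:** Otherwise go to $(i+1,t-1)$.

The level never increases in these steps. For S1 this is clear. In the other cases (1) and (2) give $v_i(t)\ge h(a')+f(v')$. For S2 this is at least $v'$. For S3, the bound $v'\le a'+1$ forces $v'=a'+1$ with $a'$ of type A, so that $v_i(t)\ge a'$.

If $a$ is the level of the new point, the three steps lower $\psi$ by
$$a+\eta_i(t)-u,\qquad e_a,\qquad a+e_a-u,\tag{10}$$
respectively. For S2 with $v'=V$ we have used $h(V)\le h(a')\le h(V-1)$.

Consider a piece of a trace from $P$ to $Q$, with duration $\tau$ and $n$ changes of the car index. By (10),
$$\psi(P)-\psi(Q)\ge\kappa n-V\tau.\tag{11}$$
In particular, traces are finite. If $P\in\Omega$ and $\psi(P)\le s$, then (9) and (11) give $n\le Cs$ for the whole trace. It therefore stays in a box $\Omega'=\{|i|\le K's,\ 0\le t\le3s\}$, with $K'\ge K$ independent of $\epsilon$.

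*Optimal paths.* Read forward in time, a piece of a trace at level $V-1$ is a path with the following steps and costs:

* $(i,t)\to(i,t+1)$, at cost $\eta_i(t+1)$;
* $(i,t)\to(i-1,t)$, at cost $e=e_{V-1}$;
* for type A also $(i,t)\to(i-1,t+1)$, at cost $e$.

Let $\Gamma_e(\tau)$ be the least cost of a path of duration $\tau$ from a given point.

For nonperiodic noise, $\langle\Gamma_e(\tau)\rangle/\tau\to\sigma(e)$ for each $e>0$. To see this, let $z_i$ be position minus index in the stationary exclusion process, with $z_0(0)=0$. Then $z_i(t)$ is the minimum of $z_i(t-1)+\eta_i(t)$, of $z_{i+1}(t)$ and, for type A, of $z_{i+1}(t-1)$. Thus $z_0(\tau)$ is the minimum of $z_n(0)+\sum\eta$ over paths from some $(n,0)$ to $(0,\tau)$. Only indices with $z_n(0)\le\tau$ matter, and $z_n(0)/n\to e$. Reflecting the paths and using $\langle z_0(\tau)\rangle=\sigma(e)\tau$ gives the claim.

*Typical noise.* Put $E=\min\{s^{1/8},\epsilon^3N\}$ and $Z=s^{3/4}+3Ks/N$. Then $E\le\epsilon^2s$ and $(Z+1)E\le\epsilon s$. With probability tending to one as $s_0,N\to\infty$, the following holds on all scales and for all $\tau\le3s$.

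**N1:** Every walker trajectory of duration $\tau$ that starts or ends in $\Omega'$ covers $p\tau$ cars (type A) or $p\tau/R$ cars (type B), up to an error $\epsilon\tau+E$.

**N2:** If level $V-1$ is allowed, then $|\Gamma_e(\tau)-\sigma(e)\tau|\le\epsilon^2\tau+E$ for all starting points in $\Omega'$ and for $e=e_{V-1},\,e_{V-1}\pm\epsilon$.

**N3:** The walkers started at time $s/4$ from all $|i|\le Ks$ occupy at most $Z$ positions at time $s/2$.

For a given starting point and duration, Chernoff's inequality bounds the probability that N1 fails by $\theta^{-1}\exp[-\theta(\tau+E)]$, for some $\theta(\epsilon)>0$. By translation invariance, the same number bounds the expected number of failing trajectories with a given end point.

For N2, let first $\tau\le\tau_1=\lfloor e_{V-1}N/4\rfloor$. An optimal path costs at most $\tau$, so it does not wrap around the ring. Changing the noise of one time step changes $\Gamma_e$ by at most 1. The bounded differences inequality [19] gives $\Pr(|\Gamma_e-\langle\Gamma_e\rangle|>x)\le2\exp(-2x^2/\tau)$. This yields a failure bound of the same form, even for the tolerance $\epsilon^2\tau/2+E$. We apply it in a box wider by a constant factor. Longer durations follow by cutting or joining paths in pieces of duration $\tau_1$, since $E/\tau_1\le C\epsilon^3$.

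For N3, at most one pair of adjacent walkers per period ends at distance $N$. By Sec. III B, the expected number of pairs at a distance strictly between 0 and $N$ is $O(\sqrt s)$. Markov's inequality bounds the failure probability by $Cs^{-1/4}$.

The total failure probability on scale $s$ is thus $O(s^2e^{-\theta E}+s^{-1/4})$. For small $b$ its sum over the scales tends to zero. From now on we assume N1–N3.

*The bound.* Take a piece of a trace at a constant level $a\le V-2$ and read it forward in time. It stays with a car only when $\eta=0$, and it uses S3 only for type A. By induction, it is never ahead of the walker started from its earliest point. Hence $n\ge(c_a-\epsilon)\tau-E$. By (10), $\psi$ grows along it by at least $(u_a-u-C\epsilon)\tau-CE$. At level $V-1$ the same bound follows from N2.

After the upstream steps a trace changes its level fewer than $V$ times. So every piece of a trace in $\Omega'$ obeys
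$$\psi(P)-\psi(Q)\ge\gamma\tau'-C\epsilon\tau-CE,\tag{12}$$
where $\tau'$ is the time spent at levels other than $m$. A trace that starts below level $m$ stays below it. Using (9), we conclude that on $\Omega$
$$\psi\ge-C\epsilon s,\qquad\text{and}\qquad\psi>\gamma s/10\ \text{ at all points of level below }m.\tag{13}$$

### E. Structure of the states reached from random initial conditions

It remains to show that some cars do stay close to $\psi=0$. We prove by induction over the scales that there is a point $(I,s)$ with
$$\psi_I(s)\le C_1\epsilon s,\qquad|I+cs|\le C_2\epsilon s,\tag{14}$$
which is a front if $m\le V-2$. More precisely, we show that (14) implies the existence of such a point at every time $T\in[s,2s]$, with
$$\psi_I(T)\le2C_1\epsilon s,\qquad|I+cT|\le2C_2\epsilon s.\tag{15}$$
The constants $C$ below do not depend on $C_1$ and $C_2$.

*Free flow, $m=V-1$.* Put $e=e_{V-1}$ and follow an optimal path of duration $\tau=T-s$ from $(I,s)$. If it passes $n$ cars, then $\Gamma_{e\pm\epsilon}\le\Gamma_e\pm\epsilon n$. So N2 gives $|n-c\tau|\le C\epsilon s$, and the path lies in $\Omega$. Applying N2 to the whole path and to its final parts shows that an initial part of duration $\tau'$ costs at most $\sigma(e)\tau'+4\epsilon^2s$.

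Each step raises $\psi$ by at most its cost, less $\sigma(e)$ if time advances. For a step along one car this follows from $v\le w$. For a diagonal step it follows from (1) and $f(V)=f(V-1)$. For a step at fixed time it follows from (2), provided the current point has level $V-1$. By induction along the path, $\psi\le C_1\epsilon s+4\epsilon^2s$, and (13) guarantees this proviso. This proves (15) for large enough $C_1$ and $C_2$.

*Platoons, $m\le V-2$.* For $0<a<k$ with $a\le V-2$ we have $u_a=a+u_0$. For $k<a\le V-2$ we have $h(a)\le a-k$ and $c_a\ge p$, so $u_a>u_k$. Therefore $m=0$ or $m=k$, and Sec. III B applies.

There is also a $c'>c$ with
$$c'h(a)\le a-m\qquad\text{for all allowed }a\ge m.\tag{16}$$
This is trivial if $h(a)=0$. Otherwise $k\le V-2$ and $a>k+ph(a)$. The inequality $k+pd\ge m+cd$ holds at $d=0$ and at $d=\bar d$, hence at $d=h(a)$. This gives (16).

Call a front $(I,t)$ *central* if $3s/4\le t\le2s$, $|I+ct|\le s$ and $\psi\le\sqrt\epsilon\,s$. We use F1 to follow it backward in time. Its label is constant and $\psi=y-\bar d(i+ct)$. So N1 shows that $\psi$ and $i+ct$ change by at most $C\epsilon s$. By (13) no slower car comes near, and F1 can be applied down to time $s/4$. We denote this history by $I(t')$. Fronts with different labels have different positions at time $s/2$. By N3, *central fronts carry at most $Z$ different labels*.

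The key step is the following replacement property. If a central front $(I,t)$ with label $y$ dies, there is a front $(I^*,t^*)\in\Omega$ with $t^*\le t$, with a *smaller label*, and with
$$\psi_{I^*}(t^*)\le\psi_I(t)+CE-\kappa_1\left(t-t^*+|I-I^*|\right).\tag{17}$$
Here $\kappa_1>0$ does not depend on $\epsilon$.

To prove it, take $i'$ from F2. By N1, $I-i'\le CE$. Consider the points $P_\tau=(i',t-\tau)$ for $1\le\tau\le C_0E$, where the constant $C_0$ is fixed below. They satisfy $\psi(P_\tau)\le\psi_I(t)+CE$.

From $P_\tau$, follow the trace to its first point $Q$ of level at most $m$. Then move downstream at fixed time as long as the headway vanishes. Each of these last steps lowers $\psi$ by $\bar d$. Adding $4V/\gamma$ times (12) to (11), we see that a bound of the form (17) holds at every point of this route. By the first part of (13), the route cannot get further than $C\sqrt\epsilon\,s$ from $(I,t)$. It therefore ends inside $\Omega$. By the second part it meets no level below $m$, so $Q$ has velocity $m$. Cars ahead of $Q$ with the same label cannot be faster than $Q$. The route thus ends at a front that has the label of $Q$ and satisfies (17).

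Suppose that this label is at least $y$ for every $\tau$. Put $g(\tau)=y-y(P_\tau)$. Then $g(1)\ge1$ by F2, and
$$\Delta g(\tau)=g(\tau+1)-g(\tau)=v(P_\tau)-m\ge0.$$
Let the trace of $P_\tau$ begin with $n_0$ upstream steps, ending at a point $P'$ of level $a_0\le v(P_\tau)$. These steps lower the label by at least $n_0\bar d$. After $P'$, the trace must therefore gain at least $g(\tau)+n_0\bar d$ to reach a label $\ge y$.

Until it first does so, the ordering of the labels keeps its index at or behind $I(t')$. By N1, after a further time $\tau''$ and $n$ index changes,
$$n-c'\tau''\le n_0+(c+\epsilon)(\tau+1)+E.\tag{18}$$
A step to a point of level $a$, with index change $\Delta n$ and duration $\Delta\tau$, raises the label by at most
$$h(a)\Delta n-(a-m)\Delta\tau\le h(a)(\Delta n-c'\Delta\tau),$$
by (10) and (16). The weights $h(a)$ are nonnegative and nonincreasing along the trace. Summation by parts bounds the total gain by $h(a_0)$ times the right side of (18).

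Now $h(a_0)\le\bar d$, so the terms with $n_0$ can be dropped. Also $c'h(a_0)\le\Delta g(\tau)$. Fix $\beta\in(c/c',1)$, so that $c+\epsilon\le\beta c'$ for small $\epsilon$, and put $\tau_0=1+E/(\beta c')$. We obtain
$$\chi(\tau):=\frac{g(\tau)}{\tau+\tau_0}\le\beta\,\Delta g(\tau)\le V.$$
In particular the integer $\Delta g$ is at least 1, and
$$\chi(\tau+1)-\chi(\tau)=\frac{\Delta g(\tau)-\chi(\tau)}{\tau+\tau_0+1}\ge\frac{1-\beta}{\tau+\tau_0+1}.$$
If $C_0$ is large in terms of $V$, $\beta$ and $c'$, these increments add up to more than $V$. This contradiction proves the replacement property.

We now start from the front (14) and follow it forward in time. Whenever it dies, we pass to its replacement and continue. We stop on reaching time $T$. Suppose that $r$ replacements have been made and that all earlier fronts were central. Their labels decrease at each replacement, so $r\le Z$ and $(r+1)E\le\epsilon s$.

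Let $X$ be the sum of the distances $t-t^*+|I-I^*|$ so far. The total time spent moving forward is at most $s+X$. By N1 and (17), the current front $(i,t)$ obeys
$$\psi\le(C_1+C)\epsilon s-\tfrac12\kappa_1X,\qquad|i+ct|\le(C_2+2)\epsilon s+(2+c)X,\qquad t\ge s-X.$$
It lies in $\Omega$, so (13) gives $X\le C(C_1+1)\epsilon s$. For small $\epsilon$ it is therefore central too. The procedure thus reaches time $T$ after at most $Z$ replacements. Choosing first $C_1$ and then $C_2$ large enough gives (15).

*Start of the induction.* Let $M=\lceil(K+2V)s_0\rceil$. We call car 0 a *seed* if (9) holds and initially
$$v_{-M}=\dots=v_0=m,\qquad d_{-M}=\dots=d_{-1}=h(m),\qquad d_0\ge M.$$
Up to time $s_0$ these cars are not influenced by any others, and they keep velocities at least $m$. For $m=V-1$, the argument with the optimal path applies from $(0,0)$. For $m\le V-2$, the seed cars behind the walker from $(0,0)$ keep velocity $m$ and zero headway, so the walker remains a front by the proof of F2. In both cases (14) holds at $s=s_0$.

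Seeds have a positive density. Suppose first that the headways are independent and geometric with mean $\bar d$. The prescribed pattern has positive probability and gives $\psi_j(0)\ge0$ for $-M\le j\le1$. Outside this range, (9) asks two independent random walks with positive drift to stay nonnegative. This also has positive probability. By the ergodic theorem, $W$ consecutive cars contain a seed with probability tending to one as $W\to\infty$.

On the ring, the headways are these geometric variables conditioned on their sum. By the local limit theorem, the law of any $N/2$ consecutive headways has a bounded density with respect to the independent law. The statement about seeds therefore carries over, with (9) restricted to $|j|\le N/5$. The same comparison and the law of large numbers show that, in probability, $\psi(0)$ varies by $o(N)$ over the ring and by $o(T)$ over a given range of $CT$ cars. The first fact supplies (9) for the remaining $j$.

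*Conclusion.* Fix a car $i$ and a time $T\in[s,2s]$. With probability close to one there is a seed among the $W\le\epsilon T$ cars that follow the index $i+cT+2C_2\epsilon T$. We renumber this seed as car 0. Its choice is independent of the noise, so N1–N3 keep their probability.

The point $(I,T)$ of (15) then satisfies $0\le I-i\le(4C_2+1)\epsilon T$. Since $\psi_i\le\psi_I+\bar d(I-i)$, Eqs. (13) and (15) give $\psi_i(T)=O(\epsilon T)$. With probability close to one, also $|\psi_i(0)|\le\epsilon T$. Hence
$$x_i(T)-x_i(0)=uT+O(\epsilon T).$$
The failure probability becomes arbitrarily small when $s_0$, then $W$, and then $T$ and $L$ are taken large. Velocities are bounded, so averaging over the cars proves (7).

Finally, fix $\epsilon$ and let $s\ge CN$. The cars $I-N,\dots,I$ then lie in $\Omega$ and have $\psi\le2C_1\epsilon s+N\bar d\le\gamma s/10$. By (13), $\mu(T)\ge m$. Equality holds because $m=V-1$ or $(I,T)$ is a front. This completes the proof of Result 2.

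### F. Stability regions

Let $V\ge2$. We have seen that only the levels $0$, $k$ and $V-1$ can give the minimum in (7). For $1\le k\le V-2$, the flow reached from random initial conditions is therefore
$$J=\min\left\{\frac pR(1-\rho),\;\;p+(k-p)\rho,\;\;\rho\left[V-1+\sigma(e_{V-1})\right]\right\},\tag{19}$$
where the last entry is present only if $e_{V-1}\ge0$. For $k=0$ the first entry is absent, and for $k\ge V-1$ the second. The first two entries are the congested and mixed branches of Ref. [11], which are thus exact.

Let $k\le V-2$ and $q=V-1-k-p\,h(V-1)>0$. By concavity of $\sigma$, the mixed and free-flow branches cross once, where $pe=q+\sigma(e)$. Inverting (5) gives $e=\sigma(1-\sigma)/(p-\sigma)$ for type A and $e=R\sigma/(p-\sigma)$ for type B. The mean velocity at the crossing is thus $v_1=V-1+\sigma_1$, where $\sigma_1$ is the positive root of
$$R\sigma_1^2+q\sigma_1=pq\ \ \text{(A)},\qquad\sigma_1^2+(q-p^2)\sigma_1=pq\ \ \text{(B)}.\tag{20}$$
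The mixed and congested branches cross at the mean velocity $k/p$. Hence the mixed branch is selected between
$$\rho_1=\frac{p}{v_1-k+p}\qquad\text{and}\qquad\rho_2=\frac{p^2}{p^2+kR},\tag{21}$$
and this interval is nonempty exactly when
$$p\,v_1>k.\tag{22}$$

The value of $\rho_2$ agrees with Ref. [11]. In $\rho_1$ and in (22), that work has the velocity $V-R$ of an isolated car in place of $v_1$. Since $v_1<V-R$, the true mixed region is always smaller. For $V=5$, $\alpha=0.15$ and $R=0.2$, Eqs. (20) and (21) give $\rho_1\approx0.323$ instead of $0.308$. For $R=0.35$ the earlier criterion still predicts a branch with $k=3$, but $pv_1\approx2.93$ excludes it.

The selected branch is stationary only if $m=m^*$. Otherwise Results 1 and 2 give $e^{bL}\le T_*\le e^{CL}$ with probability tending to one. The three regimes behave as follows.

* Free flow has $m=m^*$. All velocities below $V-1$ disappear within a time $CL$.
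* The mixed branch has $m=m^*$ for $\rho>1/2$. For $\rho<1/2$ it is metastable.
* The congested branch is always metastable, because $k\ge1$ implies $m^*\ge1$.

The difference between the two diagrams can be large. Take $V=5$, $R=0.2$ and $\alpha=0.75$, the parameters used in Ref. [11] for non-automated traffic. Then $h(0),\dots,h(5)=0,1,1,2,3,4$. Random initial conditions give $J=0.8(1-\rho)$ above $\rho_1\approx0.145$. The stationary flow is
$$J=\begin{cases}0.8+0.6\rho,&1/4<\rho\le1/3,\\0.8+0.4\rho,&1/3<\rho\le1/2,\\0.8(1-\rho),&\rho>1/2.\end{cases}$$
At $\rho=0.4$ it is twice the metastable flow.

Finally, every branch in (4) can be realized. Choose the initial state at random subject to $v_i\ge a$ and $d_i\ge h(a)$. By (3), Result 2 then holds with the minimum restricted to levels $\ge a$. For small $e_a>0$ this minimum is $J_a$.

## IV. Summary and conclusions

The anticipation model of Ref. [11] has two fundamental diagrams, and we have obtained both exactly. A large system with random initial conditions follows the lowest of the branches (4). This is the regime of the simulations in Ref. [11], whose duration is proportional to $L$. A finite system eventually follows the branch of the highest allowed level. The stationary diagram is in general discontinuous, and its platoons can have a nonzero headway. Where the two diagrams differ, the relaxation time is exponential in $L$.

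Some questions remain open. We have not computed the rate in the exponential lifetime. Result 2 leaves out the crossing points of the branches and the densities $\rho=1/(1+h(a))$. Drivers with different values of $\alpha$, and the modified deceleration rule of Ref. [11], are not covered.

The proofs apply to any anticipation function $f$ with $f(0)=0$ and increments 0 or 1. This includes $f=0$, the NaSch model with randomization before braking. The metastability is thus caused by the order of the rules, while the anticipation determines the positions and slopes of the branches.
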